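\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rex}{rex}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\title[A short proof of a theorem on higher inclusion matrices]{A short proof of the Grosu--Person--Szab\'o theorem on higher inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r>s\ge 1$ and let $G$ be an $r$-graph on $n$ vertices. The higher inclusion matrix $M_s^r(G)$ records which $s$-sets of vertices lie in which edges. For $t$ up to a small constant times $n$, Grosu, Person and Szab\'o found the largest $r$-graphs for which this matrix has rank at most $\binom ns-t$. We give a short self-contained proof of their theorem, including the uniqueness of the extremal $r$-graph. It replaces their resilience theorem and double induction by two counting steps, and it works whenever $n\ge 4r\binom rs t$.
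\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a family of subsets of $[n]=\{1,\dots,n\}$, all of the same size. Its \emph{upper shadow} $\nabla_k\cA$ consists of the $k$-subsets of $[n]$ that contain a member of $\cA$. The Kruskal--Katona theorem \cite{Kat,Kru} tells us how small $\nabla_k\cA$ can be when $|\cA|$ is given. This note concerns a linear-algebraic form of the same question.

We identify an \emph{$r$-graph} $G$ on $[n]$ with its set of edges, a subfamily of $\binom{[n]}r$, and write $K_n^r$ for the complete $r$-graph and $\overline G$ for $K_n^r\setminus G$. For $s\le r$, the \emph{higher inclusion matrix} $M_s^r(G)$ has a row for each edge $R$ and a column for each $s$-set $S\subseteq[n]$. Its $(R,S)$-entry equals $1$ when $S\subseteq R$, and all other entries vanish. Ranks are taken over the reals. For the complete $r$-graph the rank is classical.

\begin{theorem}[Gottlieb \cite{Got}]\label{thm:gottlieb}
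If $r\ge s\ge0$ and $n\ge r+s$, then the columns of $M_s^r(K_n^r)$ are linearly independent.
\end{theorem}

Frankl and Tokushige \cite{FT} asked how small the rank can be for a given number of edges. Keevash \cite{Kee} proved that $\rk M_s^r(G)\ge\binom xs$ whenever $|G|=\binom xr$ is large enough in terms of $r$ and $s$. On the way he showed that, for $n\ge 2r+s$, the columns stay independent if fewer than $\binom rs^{-1}\binom n{r-s}$ edges of $K_n^r$ are deleted. He then asked \cite{Add} whether this threshold can be raised to $\binom{n-s}{r-s}$, the number of deletions that empties a column.

Grosu, Person and Szab\'o \cite{GPS} placed this question in a wider setting by introducing the \emph{rank-extremal function}
\[
\rex(n,t,r,s)=\max\Bigl\{|G| : G\subseteq \tbinom{[n]}{r},\ \rk M_s^r(G)\le\tbinom ns-t\Bigr\}.
\]
Deleting the upper shadow $\nabla_r\cB$ of a family $\cB$ of $t$ sets of size $s$ empties $t$ columns, and so gives a lower bound on this function. They proved that the best construction of this kind is optimal when $n$ is large and $t$ is at most a small multiple of $n$. In particular, the answer to Keevash's question is yes for large $n$.

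Their proof has two parts. The first is a resilience theorem, obtained by finding a large independent set in the support of a linear relation and then counting certain star-like subgraphs. The second is a double induction, on $s$ and on the number of vertices that must be deleted before the resilience theorem applies. Our purpose is to give a direct proof that needs neither part.

\section{New Results}

A \emph{star} of size $t$ is a family $\{K\cup\{v_1\},\dots,K\cup\{v_t\}\}$, where $|K|=s-1$ and $v_1,\dots,v_t$ are distinct vertices outside $K$. All stars of size $t$ are isomorphic. An $r$-set lies in the upper shadow of this star exactly when it contains $K$ and some $v_i$, so the shadow has size
\begin{equation}\label{eq:N}
N(n,t,r,s):=\binom{n-s+1}{r-s+1}-\binom{n-s+1-t}{r-s+1}=\sum_{i=1}^{t}\binom{n-s-i+1}{r-s}.
\end{equation}
Let $G(n,t,r,s)$ be the complement of this shadow in $K_n^r$. We prove the theorem of Grosu, Person and Szab\'o in the following explicit form.

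\begin{theorem}\label{thm:main}
Let $r>s\ge1$, $t\ge1$ and $n\ge4r\binom rs t$. Then
\[
\rex(n,t,r,s)=\binom nr-\binom{n-s+1}{r-s+1}+\binom{n-s+1-t}{r-s+1},
\]
and every $r$-graph attaining the maximum is isomorphic to $G(n,t,r,s)$.
\end{theorem}

This is \cite[Theorem 5]{GPS} with $c_0=1/\bigl(4r\binom rs\bigr)$ and with no further condition on $n$.

Call an $s$-set \emph{dependent} for $G$ if its column has a non-zero coefficient in some linear relation among the columns of $M_s^r(G)$. The first of our two counting steps shows that there are few such sets.

\begin{theorem}\label{thm:few}
Let $r>s\ge1$, $t\ge1$ and $n\ge4r\binom rs t$. If $G$ is an $r$-graph on $[n]$ with $|\overline G|\le t\binom{n-s}{r-s}$, then fewer than $2\binom rs t$ sets are dependent for $G$.
\end{theorem}

In the second step we choose $t$ columns that are spanned by the others and compare $\overline G$ with the upper shadow of the corresponding $s$-sets. Any further dependent set forces more non-edges outside this shadow than it permits edges inside it. So in an extremal $r$-graph there is no further dependent set, and $\overline G$ is itself a shadow.

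Several ingredients come from \cite{GPS}. These are the study of the supports of linear relations, Observation~\ref{obs:r} below (their Observation~9), and two devices from the proof of their Lemma~12: applying Gottlieb's theorem inside an $(r+s)$-set, and avoiding a family of sets by avoiding one vertex of each. Lemma~\ref{lem:shadow} is an easy special case of the Kruskal--Katona theorem and of the known results on equality in it \cite{FG,Mor}. To our knowledge the two counting steps are new. Everything used in the proof of Theorem~\ref{thm:main} is proved below.

Section~\ref{sec:few} contains the proof of Theorem~\ref{thm:few}, and Section~\ref{sec:main} that of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} records some by-products.

\medskip
\noindent\textbf{Remark.} The case $s=1$ was solved for all $n$, $t$ and $r$ by Ahlswede, Aydinian and Khachatrian \cite{AAK}. Plaza and Xiang \cite{PX} showed that, over any field and for $s<r\le n/2$, deleting at most $(n-1)/r$ edges of $K_n^r$ leaves the rank unchanged. The case $t=1$ can also be read as a lower bound on the number of non-zeros of a polynomial of degree $s$ on a slice of the Boolean cube. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS} proved such a bound, asymptotically sharp as $\min\{r,n-r\}$ grows. None of these results gives Theorem~\ref{thm:main} in general.

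\section{Resilience of the rank}\label{sec:few}

From now on $r>s\ge1$, $G$ is an $r$-graph on $[n]$, $F=\overline G$ is its set of non-edges, and $\cH$ is the family of dependent $s$-sets. A linear relation among the columns of $M_s^r(G)$ is a sequence of reals $\alpha_S$, indexed by the $s$-sets, such that
\begin{equation}\label{eq:rel}
\sum_{S\subseteq R}\alpha_S=0\qquad\text{for every }R\in G.
\end{equation}
If $S$ belongs to a family $\cA$ of $s$-sets, we say that a set is \emph{private} to $S$ in $\cA$ when it contains $S$ and no other member of $\cA$. No set is private to two members. We start with two ways in which dependent sets force non-edges.

\begin{observation}\label{obs:r}
If an $r$-set $R$ is private to $T$ in $\cH$, then $R\in F$.
\end{observation}

\begin{proof}
Take a relation with $\alpha_T\ne0$. Then $\sum_{S\subseteq R}\alpha_S=\alpha_T\neq0$, so $R\notin G$ by \eqref{eq:rel}.
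\end{proof}

The second is the case $n=r+s$ of Theorem~\ref{thm:gottlieb}. We include the standard symmetrization proof.

\begin{observation}\label{obs:rs}
If an $(r+s)$-set $W$ contains a member $T$ of $\cH$, then $W$ contains a member of $F$.
\end{observation}

\begin{proof}
Suppose that all $r$-subsets of $W$ are edges, and take a relation with $\alpha_T\neq0$. Let $\sigma_j$ be the sum of $\alpha_S$ over all $S\subseteq W$ with $|S\cap T|=j$. For $0\le i\le s$, add up the equations \eqref{eq:rel} over all $R\subseteq W$ with $|R\cap T|=i$. By symmetry, the number of times that $\alpha_S$ occurs depends only on $i$ and $j=|S\cap T|$. It is $0$ if $j>i$, and it is $\binom{r-s+i}{i}\ne0$ if $j=i$. Hence $\sigma_i$ is a linear combination of the $\sigma_j$ with $j<i$, and so $\sigma_0=\dots=\sigma_s=0$. But $\sigma_s=\alpha_T\ne0$.
\end{proof}

Both counting steps rest on the following union bound.

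\begin{lemma}\label{lem:half}
Let $\cA$ be a family of at most $m$ $s$-subsets of $[n]$, where $n\ge2rm$, and let $s<k\le r+s$. For every $S\in\cA$, more than half of the $\binom{n-s}{k-s}$ $k$-sets containing $S$ are private to $S$ in $\cA$.
\end{lemma}

\begin{proof}
From each other member of $\cA$ pick a vertex outside $S$. A $k$-set that contains $S$ and none of these vertices is private to $S$. Each picked vertex lies in a fraction $\frac{k-s}{n-s}$ of the $k$-sets containing $S$, and $(m-1)(k-s)\le\frac n2-r<\frac{n-s}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $m=2\binom rs t$, so that $n\ge2rm$, and suppose that $\cH$ has a subfamily $\cA$ of size $m$. Counting only the private $(r+s)$-sets, Lemma~\ref{lem:half} gives
\[
|\nabla_{r+s}\cA|>\frac m2\binom{n-s}r=t\binom rs\binom{n-s}r .
\]
However, $\nabla_{r+s}\cA\subseteq\nabla_{r+s}F$ by Observation~\ref{obs:rs}, so
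\[
|\nabla_{r+s}\cA|\le|F|\binom{n-r}s\le t\binom{n-s}{r-s}\binom{n-r}s=t\binom rs\binom{n-s}r .
\]
This contradiction shows that $|\cH|<m$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first check that stars have the smallest shadows.

\begin{lemma}\label{lem:shadow}
Let $t\ge1$ and $n\ge r+t$. Every family $\cB$ of $t$ $s$-subsets of $[n]$ satisfies $|\nabla_r\cB|\ge N(n,t,r,s)$, with equality only if $\cB$ is a star.
\end{lemma}

\begin{proof}
List the members of $\cB$ as $S_1,\dots,S_t$, and let $a_i$ be the number of $r$-sets that contain $S_i$ but no earlier member. Then $|\nabla_r\cB|=a_1+\dots+a_t$. Pick a vertex from $S_j\setminus S_i$ for each $j<i$. Every $r$-set that contains $S_i$ and avoids the picked vertices is counted by $a_i$, so
\begin{equation}\label{eq:ai}
a_i\ge\binom{n-s-i+1}{r-s}.
\end{equation}
By \eqref{eq:N}, summing over $i$ gives the inequality.

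Now suppose that equality holds and $t\ge2$, the case $t=1$ being trivial. Then \eqref{eq:ai} is tight for every $i$ and every ordering of $\cB$. If $S_1\setminus S_2$ had two vertices $u$ and $v$, then $a_2$ would count the $\binom{n-s-1}{r-s}$ $r$-sets that contain $S_2$ and avoid $u$, and also an $r$-set that contains $S_2\cup\{u\}$ and avoids $v$. This is impossible, so $K=S_1\cap S_2$ has size $s-1$. If another member, which we may take to be $S_3$, missed a vertex $w\in K$, then we could pick $w$ for both $S_1$ and $S_2$ and obtain $a_3\ge\binom{n-s-1}{r-s}>\binom{n-s-2}{r-s}$. Hence all members of $\cB$ contain $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N=N(n,t,r,s)$. The $r$-graph $G(n,t,r,s)$ has $N$ non-edges, and its inclusion matrix has at least $t$ zero columns. So it suffices to show that if
\[
\rk M_s^r(G)\le\binom ns-t\qquad\text{and}\qquad|F|\le N,
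\]
then $F$ is the upper shadow of a star of size $t$.

By \eqref{eq:N} we have $|F|\le t\binom{n-s}{r-s}$. Theorem~\ref{thm:few} therefore gives $|\cH|<2\binom rs t$, and Lemma~\ref{lem:half} applies to $\cH$ with $k=r$.

By the rank assumption there is a family $\cB$ of $t$ $s$-sets whose columns are linear combinations of the columns outside $\cB$. Each such combination is a linear relation. Hence $\cB\subseteq\cH$, and the combinations involve only columns from $\cH\setminus\cB$. Put $e=|\cH\setminus\cB|$. We compare $F$ with $\nabla_r\cB$.

Let $R\in\nabla_r\cB\setminus F$. Then $R$ is an edge, and some column from $\cB$ has a $1$ in row $R$. So some column $S\in\cH\setminus\cB$ also has a $1$ in that row. Thus $R$ contains $S$, but is not private to $S$ in $\cH$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:loss}
|\nabla_r\cB\setminus F|\le\frac e2\binom{n-s}{r-s}.
\end{equation}
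On the other hand, an $r$-set that is private in $\cH$ to a member of $\cH\setminus\cB$ lies outside $\nabla_r\cB$, and it lies in $F$ by Observation~\ref{obs:r}. By Lemma~\ref{lem:half} again,
\begin{equation}\label{eq:gain}
|F\setminus\nabla_r\cB|\ge\frac e2\binom{n-s}{r-s},
\end{equation}
with strict inequality if $e>0$. Combining \eqref{eq:loss}, \eqref{eq:gain} and Lemma~\ref{lem:shadow}, we get
\[
N\ge|F|\ge|\nabla_r\cB|\ge N .
\]
Equality holds throughout, so $e=0$ and $\cB$ is a star. Now \eqref{eq:loss} says that $\nabla_r\cB\subseteq F$, and the two families have the same size. Hence $F=\nabla_r\cB$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The resilience theorem}
The main auxiliary result of \cite{GPS}, their Theorem~6, also follows with explicit constants. Let $r>s\ge1$, $C=4r\binom rs$ and $n\ge C$. Suppose that $|F|\le\frac n{2C}\binom{n-s}{r-s}$ and that no $s$-set lies in more than $\frac12\binom{n-s}{r-s}$ members of $F$. Theorem~\ref{thm:few} applies with $t=\lfloor n/C\rfloor\ge n/(2C)$. By Lemma~\ref{lem:half} and Observation~\ref{obs:r}, a dependent set would then lie in more than $\frac12\binom{n-s}{r-s}$ members of $F$. So $\cH$ is empty and $\rk M_s^r(G)=\binom ns$.

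\subsection{Fields of finite characteristic}
The field matters only in Observation~\ref{obs:rs}, where we divide by $\binom{r-s+i}i$ for $0\le i\le s$. Theorem~\ref{thm:main} therefore holds over every field in which these numbers are non-zero, for example in any characteristic greater than $r$. Over any other field, Wilson's rank formula \cite{Wil} shows that the columns of $M_s^r(K_n^r)$ are already dependent, so the theorem fails for $t=1$.

\subsection{The range of $t$}
For $t=1$, Theorem~\ref{thm:main} answers Keevash's question for all $n\ge4r\binom rs$, whereas the threshold indicated in \cite{GPS} is $2^{5r}$. The formula of Theorem~\ref{thm:main} is false for $t=n-r-1$ \cite[Theorem 7]{GPS}, so the range of $t$ has the right order of magnitude. We have not tried to optimize the constant $4r\binom rs$.

\begin{thebibliography}{99}

\bibitem{AAK}
R.~Ahlswede, H.~Aydinian and L.~Khachatrian, \emph{Maximum number of constant weight vertices of the unit $n$-cube contained in a $k$-dimensional subspace}, Combinatorica \textbf{23} (2003), 5--22.

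\bibitem{ABSS}
P.~Amireddy, A.~R.~Behera, S.~Srinivasan and M.~Sudan, \emph{A near-optimal polynomial distance lemma over Boolean slices}, arXiv:2507.03193 (2025).

\bibitem{FT}
P.~Frankl and N.~Tokushige, \emph{The Kruskal--Katona theorem, some of its analogues and applications}, Extremal Problems for Finite Sets, Bolyai Soc. Math. Stud., vol.~3, 1991, pp.~229--250.

\bibitem{FG}
Z.~F\"uredi and J.~R.~Griggs, \emph{Families of finite sets with minimum shadows}, Combinatorica \textbf{6} (1986), 355--363.

\bibitem{Got}
D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1233--1237.

\bibitem{GPS}
C.~Grosu, Y.~Person and T.~Szab\'o, \emph{On the rank of higher inclusion matrices}, arXiv:1306.2197 (2013). Statement numbers refer to the arXiv version.

\bibitem{Kat}
G.~Katona, \emph{A theorem of finite sets}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp.~187--207.

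\bibitem{Kee}
P.~Keevash, \emph{Shadows and intersections: stability and new proofs}, Adv. Math. \textbf{218} (2008), 1685--1703.

\bibitem{Add}
P.~Keevash, \emph{Addendum to ``Shadows and intersections: stability and new proofs''}, manuscript, 2010.

\bibitem{Kru}
J.~B.~Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, Univ. of California Press, 1963, pp.~251--278.

\bibitem{Mor}
M.~M\"ors, \emph{A generalization of a theorem of Kruskal}, Graphs Combin. \textbf{1} (1985), 167--183.

\bibitem{PX}
R.~Plaza and Q.~Xiang, \emph{Resilience of ranks of higher inclusion matrices}, arXiv:1612.08124 (2016).

\bibitem{Wil}
R.~M.~Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990), 609--615.

\end{thebibliography}

\end{document}
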